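# The Complexity of Reasoning for Mixed Fragments of Default Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reasoning in Reiter's propositional default logic is complete for the second level of the polynomial hierarchy. Beyersdorff, Meier, Thomas, and Vollmer studied the fragments in which all formulae are built from one set of Boolean functions. In this paper the facts, the prerequisites, the justifications, the consequents, and the query each receive a set of their own. For every choice of the five sets we determine the complexity of extension existence, credulous reasoning, and skeptical reasoning. When the five sets coincide, our theorems correct the published classification in two places. For monotone connectives the three problems are NP-, DP-, and coNP-complete, respectively, whereas $\Delta_2^p$-completeness had been stated. For disjunctions and constants they are NL-complete, whereas P-completeness had been stated.

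**Keywords:** computational complexity, default logic, nonmonotonic reasoning, Post's lattice

## 1 Introduction

Everyday reasoning draws conclusions that may have to be withdrawn when more becomes known. Reiter's default logic [Rei80] models this by adding to a set of facts rules $\frac{\alpha:\beta}{\gamma}$. Such a rule yields its consequent $\gamma$ if its prerequisite $\alpha$ has been derived and its justification $\beta$ is not contradicted. The bodies of belief supported by the facts and rules are called *extensions*. They lead to three decision problems:

1. *Extension existence:* does a given theory have an extension?
2. *Credulous reasoning:* does a given query lie in some extension?
3. *Skeptical reasoning:* does a given query lie in every extension?

Gottlob [Got92] and Stillman [Sti92] proved that the first two are $\Sigma_2^p$-complete and the third is $\Pi_2^p$-complete.

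The search for easier fragments has taken two directions. One examines particular shapes of rules, mostly without disjunction, and often treats the parts of a rule differently [Sti90, KS91, Ben02]. The other classifies a whole family of fragments, but imposes one restriction on all formulae. This was done by Chapdelaine, Hermann, and Schnoor [CHS07] for conjunctions of constraints, and by Beyersdorff, Meier, Thomas, and Vollmer [BMTV12] for formulae over a finite set $B$ of connectives. The latter paper is the closest to ours.

We combine the two directions. A formula can play five *roles*: fact, prerequisite, justification, consequent, or query. A *profile* assigns an arbitrary finite set of connectives to each role, and we classify the three problems for all profiles. Table 1 shows the result. A profile is *branching* if it permits several extensions, *safe* if there is always exactly one, and *fragile* otherwise. Definitions 3.1 and 5.1 express all entries of the table through Post's lattice.

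| Profile | Hard roles | Existence | Credulous | Skeptical |
|---|---|---|---|---|
| branching | prerequisites or justifications | $\Sigma_2^p$ | $\Sigma_2^p$ | $\Pi_2^p$ |
| branching | only the query | NP | $\Sigma_2^p$ | coNP |
| branching | none | NP | NP | coNP |
| fragile | prerequisites | NP | DP | coNP |
| fragile | query, not prerequisites | $\mathcal K$ | coNP | coNP |
| fragile | neither prerequisites nor query | $\mathcal K$ | $\mathcal K$ | $\mathcal K$ |
| safe | prerequisites or query | trivial | coNP | coNP |
| safe | neither prerequisites nor query | trivial | $\mathcal K$ | $\mathcal K$ |

*Table 1. The classification. Each class denotes completeness, and $\mathcal K$ is NL or P according to Definition 5.1.*

The complexity cannot be read off from the union of the five sets. If facts use $\neg$ and all other formulae use $\lor$, the three problems are NL-complete. If facts use $\lor$, consequents use $\oplus$, and all other formulae are variables, they are as hard as in full default logic. Yet $\{\neg,\lor\}$ is functionally complete and $\{\lor,\oplus\}$ is not.

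For five equal sets, our results disagree with two items of the classification in [BMTV12], which is restated in the survey [TV10]. The monotone fragment is not $\Delta_2^p$-complete unless $\mathrm{NP}=\mathrm{coNP}$, and the disjunctive fragment is not P-complete unless $\mathrm{NL}=\mathrm{P}$. We determine the exact complexity of both and give small instances on which the earlier reductions fail. We know of no previous correction.

Section 2 fixes notation. Section 3 classifies implication between formulae of different roles, and Section 4 recalls default logic. The main theorems are proved in Section 5, and Section 6 concludes.

## 2 Preliminaries

For the standard complexity classes and their complete problems, see [Pap94]. The class DP consists of the intersections of a language in NP with a language in coNP. Completeness refers to logspace many-one reductions. We use that NL is closed under complement and under logspace Turing reductions, and that formulae over a fixed finite set of connectives can be evaluated in logspace [Lyn77].

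We write $A\models\varphi$ for classical implication and put $\mathrm{Th}(A)=\{\varphi\mid A\models\varphi\}$. The complement of a literal $\ell$ is ${\sim}\ell$. The result of substituting $c$ for $x$ in $\varphi$ is $\varphi[x/c]$. The assignment making all variables true is $\mathbf 1$.

## 3 Boolean Clones and the Mixed Implication Problem

A *clone* is a set of Boolean functions containing the projections and closed under composition. The clone generated by $B$ is $[B]$, and a *$B$-formula* is a formula whose connectives lie in $B$. Post [Pos41] determined all clones, and we use the names of [BCRV03]. Thus $\mathsf{BF}$, $\mathsf M$, $\mathsf L$, and $\mathsf R_1$ consist of all functions, the monotone ones, the linear ones, and those true under $\mathbf 1$. The clones $\mathsf E$, $\mathsf V$, $\mathsf N$, and $\mathsf I$ consist of the constants together with the conjunctions of variables, the disjunctions of variables, the literals, and the variables, respectively.

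We need only the clones $C$ that contain the constant $1$. Table 2 lists all of them according to their *type* $[C\cup\{0\}]$.

| Type | Clones containing $1$ | Each of them contains |
|---|---|---|
| $\mathsf I$ | $\mathsf I_1,\ \mathsf I$ | |
| $\mathsf E$ | $\mathsf E_1,\ \mathsf E$ | $x\land y$ |
| $\mathsf V$ | $\mathsf V_1,\ \mathsf V$ | $x\lor y$ |
| $\mathsf N$ | $\mathsf N$ | $\neg x$ |
| $\mathsf L$ | $\mathsf L_1,\ \mathsf L$ | $x\leftrightarrow y,\ \ x\oplus y\oplus z$ |
| $\mathsf M$ | $\mathsf S_{01},\ \mathsf S_{01}^n,\ \mathsf M_1,\ \mathsf M$ | $x\lor y,\ \ x\lor(y\land z)$ |
| $\mathsf{BF}$ | $\mathsf S_0,\ \mathsf S_0^n,\ \mathsf R_1,\ \mathsf{BF}$ | $x\lor y,\ \ x\lor(y\land z)$ |

*Table 2. The clones containing $1$, where $n\ge2$.*

Among these, exactly $\mathsf N$, $\mathsf L$, and $\mathsf{BF}$ contain $\neg$. Each of the others is contained in $\mathsf R_1$ or in $\mathsf M$. Moreover, $C\not\subseteq\mathsf M$ if and only if the type of $C$ contains $\neg$.

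A *profile* is a tuple $\mathcal B=(B_f,B_p,B_j,B_c,B_q)$ of finite sets of Boolean functions. The indices stand for facts, prerequisites, justifications, consequents, and query. For a role $r$ put
$$C_r=[B_r\cup\{1\}],\qquad T_r=[B_r\cup\{0,1\}].$$
An *$r$-formula* is a $(B_r\cup\{1\})$-formula. A *base formula* is an $f$-formula or a $c$-formula.

In our reductions, long conjunctions and disjunctions are arranged as balanced trees, and each connective is then replaced by a fixed representation over the required set. As the depth is logarithmic, this takes logspace and yields formulae of polynomial size.

**Definition 3.1.** A role $r\in\{p,q\}$ is *hard* if one of the following holds:

- (H1) $\mathsf{BF}\in\{T_f,T_c\}$;
- (H2) $\{T_f,T_c\}$ is $\{\mathsf L,\mathsf V\}$ or $\{\mathsf L,\mathsf M\}$;
- (H3) $T_r=\mathsf{BF}$;
- (H4) $T_r=\mathsf M$, and $T_f$ or $T_c$ is one of $\mathsf V,\mathsf L,\mathsf M$.

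The role $j$ is *hard* if $T_j=\mathsf{BF}$, or if $T_j=\mathsf M$ and $\mathsf L\in\{T_f,T_c\}$. A role that is not hard is *easy*.

The next theorem extends the coNP/P dichotomy of [BMTV09] to mixed formulae.

**Theorem 3.2.** *Let $r\in\{p,q\}$. Deciding $A\models\varphi$ for a finite set $A$ of base formulae and an $r$-formula $\varphi$ is coNP-complete if $r$ is hard, and in P otherwise.*

We obtain it from two lemmas that are stronger than the theorem requires.

**Lemma 3.3.** *Let $A$ be a finite set of base formulae. The following hold even if the constant $0$ may occur in all formulae.*

1. *If $r\in\{p,q\}$ is easy, then $A\models\varphi$ is decidable in polynomial time for $r$-formulae $\varphi$. Logspace suffices if also $\mathsf L\notin\{T_f,T_c\}$.*
2. *If $p$ and $j$ are easy, then $A\models\neg\beta$ is decidable in polynomial time for $j$-formulae $\beta$.*

*Proof.* In both parts (H1) and (H2) fail. Formulae of type $\mathsf E$, $\mathsf V$, or $\mathsf L$ can be put into normal form in logspace, by evaluating them at the two constant assignments and their neighbours.

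Suppose that $\mathsf L\in\{T_f,T_c\}$. Both types then lie in $\{\mathsf I,\mathsf E,\mathsf N,\mathsf L\}$, so $A$ is equivalent to a system of linear equations over $\mathrm{GF}(2)$. Each of $\varphi$ and $\beta$ is linear, a conjunction, or a disjunction. Hence $\neg\varphi$ and $\beta$ are disjunctions of polynomially many linear systems, and Gaussian elimination decides whether they are consistent with $A$.

Now suppose that $\mathsf L\notin\{T_f,T_c\}$. Every member of $A$ is monotone or equivalent to a negative literal. For each member equivalent to some $\neg x$, substitute $0$ for $x$ in $A$, $\varphi$, and $\beta$. This preserves the answers and makes $A$ monotone. If $\mathbf 1\not\models A$, then $A$ implies everything. Otherwise we proceed as follows.

- $A$ implies a disjunction of variables if and only if $A$ is false under the assignment that sets exactly these variables to $0$.
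- A conjunction of variables is tested variable by variable.
- $A$ implies a linear formula $\varphi$ if and only if $\mathbf 1\models\varphi$ and $A$ implies every variable on which $\varphi$ depends. Indeed, if $A\not\models x$, then flipping $x$ in $\mathbf 1$ gives another model of $A$.
- If $T_r=\mathsf M$, then $T_f,T_c\in\{\mathsf I,\mathsf E,\mathsf N\}$ because (H4) fails. So $A$ is equivalent to a set of variables, and we evaluate $\varphi$ in its least model.

All these steps take logspace. Finally, $\beta$ is monotone or linear. In the first case $A\models\neg\beta$ if and only if $\mathbf 1\not\models\beta$. In the second case $\neg\beta$ is linear and the third item applies. ∎

For the lower bounds, let $\delta$ be a DNF over disjoint sets of variables $X$ and $Y$. An assignment $\sigma$ to $X$ is *good* if it turns $\delta$ into a tautology. Deciding whether a good assignment exists is $\Sigma_2^p$-complete, and it is coNP-complete for $X=\emptyset$.

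Following [BMTV09], we replace each literal $\ell$ in $\delta$ by a new variable $a_\ell$ and call the resulting monotone formula $\delta^+$. Put
$$\eta=\bigwedge_{y\in Y}(a_y\lor a_{\neg y}),\qquad U=\{a_\ell\mid \ell\text{ a literal over }X\},\qquad U_\sigma=\{a_\ell\in U\mid\sigma\models\ell\}.$$
Then
$$\sigma\text{ is good}\iff U_\sigma\cup\{\eta,\neg\delta^+\}\text{ is unsatisfiable}.\tag{1}$$
To see this, suppose that an extension of $\sigma$ falsifies $\delta$. Giving each $a_\ell$ the value of $\ell$ produces a model of the set in (1). Conversely, given a model of this set, we can extend $\sigma$ to $Y$ so that $a_\ell$ is true in the model for every true literal $\ell$. By monotonicity of $\delta^+$, this extension falsifies $\delta$. The argument also shows that (1) remains valid with $\oplus$ in place of $\lor$ in $\eta$.

A pair $(K,\chi)$ of a set of formulae and a formula is a *test* for $\delta$ if

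- (T1) every assignment to $U$ extends to a model of $K$, and
- (T2) for every $\sigma$, we have $K\cup U_\sigma\models\chi$ if and only if $\sigma$ is good.

**Lemma 3.4.** *If $r\in\{p,q\}$ is hard, then a test for $\delta$ consisting of base formulae $K$ and an $r$-formula $\chi$ is computable in logspace.*

*Proof.* Let $z$ be a new variable. Suppose that a role $s$ has type $\mathsf M$ or $\mathsf{BF}$ and that $\theta$ is a $(B_s\cup\{0,1\})$-formula. Then $z\lor\theta$ is equivalent to an $s$-formula: replace $0$ by $z$ in $\theta$ and use $\lor\in C_s$. Together with Table 2, this shows that the following formulae are available.

(H1) Let $K=\{z\lor(\eta\land\neg\delta^+)\}$ and $\chi=z$.

(H2) Let $\chi=z$. The set $K$ consists of

- the clauses of $\eta$,
- the formulae $a_\ell\oplus a'_\ell\oplus z$ for all literals $\ell$ over $X\cup Y$, with new variables $a'_\ell$, and
- the clauses $z\lor\bigvee_{\ell\in m}a'_\ell$ for all terms $m$ of $\delta$.

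(H3) Let $K=\emptyset$ and $\chi=z\lor\neg\eta\lor\delta^+$.

(H4) Let $\chi=z\lor\delta^+$. If $T_f$ or $T_c$ is $\mathsf V$ or $\mathsf M$, let $K$ consist of the clauses of $\eta$. Otherwise let $K=\{a_y\oplus a_{\neg y}\oplus z\mid y\in Y\}$.

For (T1), set $z$ and all $a_y,a_{\neg y}$ with $y\in Y$ to $1$, and set $a'_\ell=a_\ell$. For (T2), observe that $\neg\chi$ forces $z=0$. Under $z=0$, the set $K\cup\{\neg\chi\}$ expresses $\eta\land\neg\delta^+$, possibly with $\oplus$ in $\eta$. In case (H2) it does so through $a'_\ell=\neg a_\ell$. Now apply (1). ∎

*Proof of Theorem 3.2.* Membership in coNP is clear. Use Lemma 3.4 with $X=\emptyset$ for hardness and Lemma 3.3 for tractability. ∎

## 4 Default Logic

A *default theory* $\langle W,D\rangle$ consists of a finite set $W$ of facts and a finite list $D$ of defaults $d=\frac{\alpha_d:\beta_d}{\gamma_d}$. For $G\subseteq D$ put $A_G=W\cup\{\gamma_d\mid d\in G\}$. Let $\mathrm{Cl}(G)$ be the least deductively closed superset of $W$ that, for each $d\in G$, contains $\gamma_d$ if it contains $\alpha_d$. For a set $E$ of formulae put
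$$D_E=\{d\in D\mid\neg\beta_d\notin E\},\qquad \Gamma(E)=\mathrm{Cl}(D_E).$$
We call $E$ a *(stable) extension* if $E=\Gamma(E)$.

The set $G^*=\{d\in G\mid\alpha_d\in\mathrm{Cl}(G)\}$ satisfies $\mathrm{Cl}(G)=\mathrm{Th}(A_{G^*})$. It is computed by repeatedly collecting those defaults of $G$ whose prerequisite follows from $W$ and the consequents collected before. Call $G$ *generating* if $G=(D_E)^*$ for $E=\mathrm{Th}(A_G)$. The following facts go back to Reiter and follow directly from these definitions.

**Proposition 4.1 ([Rei80]).**

1. *The map $G\mapsto\mathrm{Th}(A_G)$ is a bijection from the generating sets onto the extensions.*
2. *If $W$ is inconsistent, the set of all formulae is the only extension. Otherwise every extension is consistent.*

We will use the following special case several times.

**Corollary 4.2.** *Let $W$ be consistent and let all justifications be $1$. Then $\mathrm{Cl}(D)$ is the only extension if it is consistent, and there is no extension otherwise.*

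In a *$\mathcal B$-theory*, the facts, prerequisites, justifications, and consequents are $B_f$-, $B_p$-, $B_j$-, and $B_c$-formulae, respectively. We study three problems.

- $\mathrm{EXT}(\mathcal B)$: Given a $\mathcal B$-theory, does it have an extension?
- $\mathrm{CRED}(\mathcal B)$: Given a $\mathcal B$-theory and a $B_q$-formula $\varphi$, is $\varphi$ in some extension?
- $\mathrm{SKEP}(\mathcal B)$: Given a $\mathcal B$-theory and a $B_q$-formula $\varphi$, is $\varphi$ in every extension?

## 5 The Complexity of Default Reasoning

We first divide the profiles into three kinds and collect the tools shared by the three classifications.

**Definition 5.1.** A profile is *deterministic* if

- (D1) none of $C_f,C_j,C_c$ contains $\neg$, or
- (D2) $C_f=\mathsf N$ and $C_j,C_c\subseteq\mathsf M$.

Otherwise it is *branching*. A deterministic profile is *safe* if (D1) holds and $C_c\subseteq\mathsf R_1$, and *fragile* otherwise. Finally, put
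$$\mathcal K=\begin{cases}\mathrm{NL}&\text{if }T_p\in\{\mathsf I,\mathsf V,\mathsf N\}\text{ and }\mathsf L\notin\{T_f,T_c\},\\ \mathrm P&\text{otherwise.}\end{cases}$$

**Lemma 5.2.** *Let $\lambda$ be a literal over $x$, and let $b$ be the value of $x$ that satisfies it. The extensions of $\langle W\cup\{\lambda\},D\rangle$ correspond bijectively to those of $\langle W[x/b],D[x/b]\rangle$. An extension contains $\varphi$ if and only if its counterpart contains $\varphi[x/b]$.*

*Proof.* For all $A$ and $\varphi$, we have $A\cup\{\lambda\}\models\varphi$ if and only if $A[x/b]\models\varphi[x/b]$. So the two theories have the same generating sets, and these imply corresponding formulae. ∎

Call an instance *admissible* if $W$ is a consistent set of base formulae and each formula in another role $r$ is an $r$-formula. If $\neg\in C_f\cup C_c$, we also allow the constant $0$ everywhere in an admissible instance. By the next lemma, reductions may produce such instances. It uses Lewis's device of simulating constants by variables [Lew79], as does [BMTV12].

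**Lemma 5.3.** *An admissible instance can be transformed in logspace into a $\mathcal B$-instance with consistent facts, the same number of extensions, and the same answers to the three problems.*

*Proof.* If $\neg\in C_f\cup C_c$, replace $0$ by a new variable $u$ and add a base formula equivalent to $\neg u$ to $W$. This is sound by Lemma 5.2.

Next, replace each $\kappa\in W$ that is not an $f$-formula by the default $\frac{1:1}{\kappa}$. Both theories have only consistent extensions, and their operators $\Gamma$ agree on consistent deductively closed sets. So the extensions are unchanged.

Finally, replace $1$ by a new variable, add this variable to $W$, and apply Lemma 5.2 again. ∎

In a fragile profile, $0$ is admissible as a consequent: either (D2) holds, or $C_c\not\subseteq\mathsf R_1$ and hence $0\in C_c$. Branching profiles allow a different kind of negation.

**Lemma 5.4.** *If $\mathcal B$ is branching, then Lemma 5.3 remains valid when negated variables are also allowed as justifications.*

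*Proof.* One of $C_f,C_j,C_c$ contains $\neg$. Hence $\neg\in C_j$, or the constant $0$ is allowed. If $C_j\not\subseteq\mathsf M$, then $\neg\in T_j$, so negated variables have admissible representations.

Let $C_j\subseteq\mathsf M$, so that $0$ is allowed. Replace each justification $\neg a$ by a new variable $\bar a$, and add the following for each such $a$.

(a) If $C_c\not\subseteq\mathsf M$, add the default $\frac{a:1}{\neg\bar a}$. It is admissible because $\neg\in T_c$.

(b) Otherwise $\neg\in C_f$. Since (D2) fails, $C_f$ is $\mathsf L$ or $\mathsf{BF}$, and we add the fact $a\oplus\bar a$.

Let $\Gamma'$ be the operator of the new theory. For a deductively closed set $E$ generated by formulae in the old variables, let $E^+$ be the deductive closure of $E\cup\{\neg\bar a\mid a\in E\}$ in case (a), and of $E$ with all $a\oplus\bar a$ in case (b). The sets $E$ and $E^+$ contain the same formulae in the old variables.

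If $E$ is consistent, then $\neg\bar a\in E^+$ if and only if $a\in E$. So $E$ contradicts an old justification exactly when $E^+$ contradicts its replacement. All prerequisites use only old variables, and therefore $\Gamma'(E^+)=\Gamma(E)^+$. Every extension of the new theory is consistent and has the form $E^+$. Thus $E\mapsto E^+$ is a bijection between the extensions, and it preserves the query. ∎

We turn to deterministic profiles. The next lemma extends the uniqueness argument of [BMTV12, Lemma 5.2].

**Lemma 5.5.** *Let $\mathcal B$ be deterministic. In logspace one can either recognize that $W$ is inconsistent, or compute an equivalent instance with consistent facts, possibly containing constants, and a set $D'$ of its defaults such that $\Lambda=\mathrm{Cl}(D')$ has the following properties.*

1. *If $\Lambda$ is consistent, it is the only extension. Otherwise there is no extension.*
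2. *$\Lambda$ is consistent if and only if $\mathbf 1$ satisfies the consequents of $(D')^*$. This always holds if $\mathcal B$ is safe.*

*Proof.* Under (D2), use Lemma 5.2 to substitute $0$ for every variable whose negation is equivalent to a fact. All facts then become monotone. Under (D1), change nothing. In both cases each fact, justification, and consequent is now monotone or true under $\mathbf 1$. Such a formula is satisfiable if and only if $\mathbf 1$ satisfies it.

This decides the consistency of $W$. If $W$ is consistent, put $D'=\{d\mid\mathbf 1\models\beta_d\}$. Part 2 follows at once.

Every consistent set $E=\mathrm{Th}(A_G)$ is satisfied by $\mathbf 1$. It therefore contradicts exactly the unsatisfiable justifications, so $D_E=D'$ and $\Gamma(E)=\Lambda$. By Proposition 4.1 this applies to every extension. It also applies to $\Lambda$ if $\Lambda$ is consistent. Part 1 follows. ∎

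If $W$ is inconsistent, all three answers are positive, so we disregard this case in the algorithms for deterministic profiles. Otherwise they are given by
$$\mathrm{EXT}\colon\ 0\notin\Lambda,\qquad \mathrm{CRED}\colon\ 0\notin\Lambda\text{ and }\varphi\in\Lambda,\qquad \mathrm{SKEP}\colon\ \varphi\in\Lambda.\tag{2}$$

Computing $\Lambda$ stage by stage uses adaptive implication queries. These can be avoided, since a least fixed point lies below every closed set. The principle is not new. It accounts for the coNP bound stated in [BMTV12] for $\mathsf R_1$, and a corresponding bound is known for input/output logic with reusable output [CR23]. Here it also applies in the presence of $0$.

**Lemma 5.6.** *Let $\mathcal B$ be deterministic.*

1. *Deciding $\varphi\in\Lambda$ for arbitrary formulae $\varphi$ is in coNP.*
2. *If $p$ is easy, then deciding $0\in\Lambda$ is in $\mathcal K$.*
3. *If $p$ and $q$ are easy, then deciding $\varphi\in\Lambda$ for queries $\varphi$ is in $\mathcal K$.*

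*Proof.* We claim that $\varphi\notin\Lambda$ if and only if some $G\subseteq D'$ satisfies
$$A_G\not\models\varphi\qquad\text{and}\qquad A_G\not\models\alpha_d\ \text{ for all }d\in D'\setminus G.\tag{3}$$
If $\varphi\notin\Lambda$, take $G=(D')^*$. Conversely, under (3) the set $\mathrm{Th}(A_G)$ contains $\gamma_d$ whenever it contains $\alpha_d$, for all $d\in D'$. So it includes $\Lambda$, and it omits $\varphi$. The set $G$ and at most $|D|+1$ assignments certify (3). This proves part 1.

If $p$ is easy, then $(D')^*$ is computable in polynomial time by Lemma 3.3. Together with Lemmas 5.5(2) and 3.3, this proves parts 2 and 3 for $\mathcal K=\mathrm P$.

Let $\mathcal K=\mathrm{NL}$. Neither $T_f$ nor $T_c$ is $\mathsf L$ or $\mathsf{BF}$, and $T_c\ne\mathsf N$. After the substitution in Lemma 5.5, all facts and consequents are therefore monotone.

A prerequisite $\alpha$ that is not a tautology is equivalent to $0$, a disjunction of variables, or a negative literal. In each case it has a greatest falsifying assignment $\mu$. A set of monotone formulae implies $\alpha$ if and only if one of its members is false under $\mu$. That member then implies $\alpha$ by itself.

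Form the graph on $D'$ with an edge from $d$ to $e$ whenever $\gamma_d\models\alpha_e$, and call $d$ initial if $W\models\alpha_d$. This takes logspace by Lemma 3.3. By the previous paragraph, $(D')^*$ consists of the vertices reachable from initial ones. So membership in $(D')^*$ is in NL. Given an oracle for this set, the tests of Lemmas 5.5(2) and 3.3(1) take logspace. Hence both problems are in NL. ∎

### 5.1 The Extension Existence Problem

**Theorem 5.7.** *For every profile $\mathcal B$, the problem $\mathrm{EXT}(\mathcal B)$ is*

1. *$\Sigma_2^p$-complete if $\mathcal B$ is branching and $p$ or $j$ is hard,*
2. *NP-complete if $\mathcal B$ is branching and $p$ and $j$ are easy,*
3. *NP-complete if $\mathcal B$ is fragile and $p$ is hard,*
4. *$\mathcal K$-complete if $\mathcal B$ is fragile and $p$ is easy, and*
5. *trivial if $\mathcal B$ is safe.*

The lower bounds rest on three lemmas. For branching profiles we use the familiar even and odd cycles through negation (cf. [KS91, MT91]). Put
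$$D_X=\Big\{\frac{1:\neg a_{{\sim}\ell}}{a_\ell}\ \Big|\ \ell\text{ a literal over }X\Big\},\qquad d_\times=\frac{h:\neg k}{k}.$$

**Lemma 5.8.** *Let $K$ satisfy (T1). Let $Z$ be a set of variables occurring neither in $K$ nor in $U$, and let $D_Z$ be a set of defaults with consequents in $Z$. The extensions of $\langle K,D_X\cup D_Z\rangle$ are exactly the sets $E=\mathrm{Th}(K\cup U_\sigma\cup S)$ such that $\sigma$ is an assignment to $X$ and $S$ is the set of variables of $Z$ derived from $K\cup U_\sigma$ by the defaults of $D_Z$ whose justifications $E$ does not contradict. Moreover, $E\cap(U\cup Z)=U_\sigma\cup S$.*

*Proof.* Every extension has the form $E=\mathrm{Th}(K\cup S')$ with $S'\subseteq U\cup Z$. By (T1), any such set is consistent and satisfies $E\cap(U\cup Z)=S'$. The same holds for $\Gamma(E)$, so $E=\Gamma(E)$ if and only if the two sets agree on $U\cup Z$.

Now $a_\ell\in\Gamma(E)$ if and only if $a_{{\sim}\ell}\notin S'$. Hence agreement on $U$ means that $S'\cap U=U_\sigma$ for some $\sigma$. Agreement on $Z$ is then the stated condition on $S$. ∎

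**Lemma 5.9.** *Let $\mathcal B$ be branching. In logspace one can compute a $\mathcal B$-theory with consistent facts whose number of extensions equals*

1. *the number of satisfying assignments of a given CNF over $X$;*
2. *the number of good assignments of a given DNF $\delta$, provided that $p$ or $j$ is hard.*

*Proof.* We use Lemmas 5.4 and 5.8, with new variables $g,g_i,h,k$ forming $Z$. In each construction, $d_\times$ is the only default with consequent $k$. An extension containing $h$ would contain $k$ if and only if it did not. So $d_\times$ excludes the candidates containing $h$, and it has no other effect.

For part 1, let the clauses be $c_1,\dots,c_m$. Take $K=\emptyset$ and
$$D_Z=\Big\{\frac{a_\ell:1}{g_i}\ \Big|\ \ell\in c_i\Big\}\cup\Big\{\frac{1:\neg g_i}{h}\ \Big|\ 1\le i\le m\Big\}\cup\{d_\times\}.$$
Given $\sigma$, the variable $g_i$ is derived if and only if $\sigma\models c_i$. So $h$ is derived if and only if some clause is false. Each satisfying assignment yields one extension, and there are no others.

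For part 2, suppose first that $p$ is hard. Take the test $(K,\chi)$ from Lemma 3.4 and
$$D_Z=\Big\{\frac{\chi:1}{g},\ \frac{1:\neg g}{h},\ d_\times\Big\}.$$
By (T2), $g$ is derived exactly for good $\sigma$, and $h$ exactly for the others. So the extensions correspond to the good assignments.

Now suppose that $j$ is hard. Recall that $\neg\in C_j$ or the constant $0$ is allowed. If $T_j=\mathsf{BF}$, we may therefore take $K=\emptyset$ and $\beta=\eta\land\neg\delta^+$. If $T_j=\mathsf M$ and $\mathsf L\in\{T_f,T_c\}$, then $0$ is allowed, and we take
$$K=\{a_\ell\oplus a'_\ell\mid\ell\text{ a literal over }X\cup Y\},\qquad \beta=\eta\land\bigwedge_{m\text{ a term of }\delta}\ \bigvee_{\ell\in m}a'_\ell.$$
In both cases $(K,\neg\beta)$ is a test by (1). With $D_Z=\{\frac{1:\beta}{h},d_\times\}$, the variable $h$ is derived exactly when $\sigma$ is not good, and we conclude as before. ∎

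**Lemma 5.10.** *For every profile, the following problem is $\mathcal K$-hard. Given an admissible theory in which all justifications are $1$ and $\mathrm{Cl}(D)$ is consistent, and a variable $x$, decide whether $x\in\mathrm{Cl}(D)$.*

*Proof.* For NL-hardness, we reduce from reachability of $t$ from $s$ in a directed graph. Take the fact $x_s$, the defaults $\frac{x_u:1}{x_v}$ for all edges $(u,v)$, and the variable $x_t$.

For $\mathcal K=\mathrm P$, we reduce from path system accessibility [Coo74]. An instance has source nodes, a target $t$, and triples $e=(u,v,w)$, each making $w$ accessible once $u$ and $v$ are. By adding a dummy source we may assume $u\ne v$.

Take the facts $x_s$ for all sources $s$ and the defaults $\frac{\alpha_e:1}{x_w}$. The prerequisite $\alpha_e$ is chosen by the first applicable line below, where $z$ and $y_e$ are new variables.

- If $T_p=\mathsf E$, let $\alpha_e=x_u\land x_v$.
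- If $T_p\in\{\mathsf M,\mathsf{BF}\}$, let $\alpha_e=z\lor(x_u\land x_v)$.
- If $T_p=\mathsf L$, let $\alpha_e=(x_u\leftrightarrow x_v)$.
- If $\mathsf L\in\{T_f,T_c\}$, let $\alpha_e=y_e$ and add the base formula $x_u\oplus x_v\oplus y_e$ to the facts.

The added facts merely define $y_e$ as $x_u\leftrightarrow x_v$. Thus a set $S$ of node variables, together with these facts, is consistent and implies no further node variable. It implies $\alpha_e$ if and only if $x_u,x_v\in S$. Hence $x_t\in\mathrm{Cl}(D)$ if and only if $t$ is accessible. ∎

*Proof of Theorem 5.7.* Whether a set $G$ is generating can be decided with polynomially many tests of the forms $A_G\models\neg\beta_d$ and $A_{G'}\models\alpha_d$. Guessing $G$ therefore gives membership in $\Sigma_2^p$. If $p$ and $j$ are easy, Lemma 3.3 gives membership in NP. Lemma 5.9 supplies the lower bounds for parts 1 and 2.

The upper bounds in parts 3 and 4 follow from (2) and Lemma 5.6. For hardness in part 3, take the test $(K,\chi)$ of Lemma 3.4 with $X=\emptyset$. By Corollary 4.2, the admissible theory $\langle K,\{\frac{\chi:1}{0}\}\rangle$ has an extension if and only if $\delta$ is not a tautology.

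For hardness in part 4, add $\frac{x:1}{0}$ to the theory of Lemma 5.10. An extension then exists if and only if $x$ was not derivable, and $\mathcal K$ is closed under complement.

Part 5 follows from Lemma 5.5. ∎

The same reductions settle the counting problem. Counting the good assignments of a DNF is $\#{\cdot}\mathrm{coNP}$-complete under parsimonious reductions [DHK05], and $\#{\cdot}\mathrm{coNP}=\#{\cdot}\mathrm P^{\mathrm{NP}}$ [HV95].

**Corollary 5.11.** *Under parsimonious reductions, counting the extensions of a $\mathcal B$-theory is $\#{\cdot}\mathrm{coNP}$-complete in case 1 of Theorem 5.7 and $\#\mathrm P$-complete in case 2. In the other cases the count is the characteristic function of $\mathrm{EXT}(\mathcal B)$.*

*Proof.* For the upper bounds, count the generating sets. The lower bounds follow from Lemma 5.9, and the last claim from Lemma 5.5. ∎

### 5.2 The Credulous and the Skeptical Reasoning Problem

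The query affects the two reasoning problems differently. In credulous reasoning, a hard query places a universal quantifier behind the choice of an extension. In skeptical reasoning, an extension and a countermodel to the query can be guessed together.

**Theorem 5.12.** *For every profile $\mathcal B$, the problem $\mathrm{CRED}(\mathcal B)$ is*

1. *$\Sigma_2^p$-complete if $\mathcal B$ is branching and one of $p,j,q$ is hard,*
2. *NP-complete if $\mathcal B$ is branching and $p,j,q$ are easy,*
3. *DP-complete if $\mathcal B$ is fragile and $p$ is hard,*
4. *coNP-complete if $\mathcal B$ is safe and $p$ is hard, or if $\mathcal B$ is deterministic, $p$ is easy, and $q$ is hard, and*
5. *$\mathcal K$-complete if $\mathcal B$ is deterministic and $p$ and $q$ are easy.*

We prove the upper and the lower bounds separately.

**Proposition 5.13.** *In each case of Theorem 5.12, $\mathrm{CRED}(\mathcal B)$ belongs to the stated class.*

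*Proof.* In cases 1 and 2, guess $G$, check that it is generating, and test $A_G\models\varphi$. This takes polynomial time with an NP oracle, and in case 2 the oracle is unnecessary by Lemma 3.3.

In the other cases we use (2) and Lemma 5.6. The condition $0\notin\Lambda$ is in NP and the condition $\varphi\in\Lambda$ is in coNP, which settles case 3. In case 4 the first condition is always true or decidable in polynomial time. In case 5 both conditions are in $\mathcal K$. ∎

**Proposition 5.14.** *In each case of Theorem 5.12, $\mathrm{CRED}(\mathcal B)$ is hard for the stated class.*

*Proof.* The query $1$ reduces extension existence to credulous reasoning. This gives case 2, and also case 1 when $p$ or $j$ is hard. If $\mathcal B$ is branching and $q$ is hard, take the test $(K,\chi)$ for the role $q$. By Lemma 5.8, the extensions of $\langle K,D_X\rangle$ are the sets $\mathrm{Th}(K\cup U_\sigma)$. One of them contains $\chi$ if and only if a good assignment exists. Lemma 5.4 completes case 1.

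For case 3, it is DP-complete to decide, given DNFs $\delta_1$ and $\delta_2$, whether $\delta_1$ is not a tautology while $\delta_2$ is one. Take tests $(K_1,\chi_1)$ and $(K_2,\chi_2)$ for the role $p$, with $X=\emptyset$ and on disjoint variables. For a new variable $g$, consider
$$\Big\langle K_1\cup K_2,\ \Big\{\frac{\chi_1:1}{0},\ \frac{\chi_2:1}{g}\Big\}\Big\rangle.$$
By Corollary 4.2, this theory has an extension if and only if $\delta_1$ is not a tautology. That extension contains $g$ if and only if $\delta_2$ is a tautology.

For case 4, take a test $(K,\chi)$ with $X=\emptyset$. If $p$ is hard, use $\langle K,\{\frac{\chi:1}{g}\}\rangle$ and the query $g$. If $q$ is hard, use $\langle K,\emptyset\rangle$ and the query $\chi$. Each theory has exactly one extension, which contains the query if and only if $\delta$ is a tautology.

Case 5 follows from Lemma 5.10, whose theories also have exactly one extension. ∎

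This proves Theorem 5.12. Skeptical reasoning requires no further construction.

**Theorem 5.15.** *For every profile $\mathcal B$, the problem $\mathrm{SKEP}(\mathcal B)$ is*

1. *$\Pi_2^p$-complete if $\mathcal B$ is branching and $p$ or $j$ is hard,*
2. *coNP-complete if $\mathcal B$ is branching and $p$ and $j$ are easy,*
3. *coNP-complete if $\mathcal B$ is deterministic and $p$ or $q$ is hard, and*
4. *$\mathcal K$-complete if $\mathcal B$ is deterministic and $p$ and $q$ are easy.*

*Proof.* An instance is negative if and only if there are a generating set $G$ and a model of $A_G$ falsifying $\varphi$. Guessing both gives the upper bounds in parts 1 and 2. For hardness, take the theories of Lemma 5.9 and a new variable as the query. Their extensions are consistent and do not contain this variable. So the instance is positive exactly when there is no extension.

The upper bounds in parts 3 and 4 follow from (2) and Lemma 5.6. For the lower bounds, use the constructions for cases 4 and 5 of Proposition 5.14. They are admissible whenever the respective condition on $p$, $q$, or $\mathcal K$ holds. They have exactly one extension, so credulous and skeptical reasoning agree on them. ∎

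### 5.3 A Single Set of Connectives

We finally specialize to the setting of [BMTV12].

**Corollary 5.16.** *If all five sets equal $B$, the three problems are complete for the following classes or are trivial. The entries that differ from [BMTV12] are in bold.*

| $[B\cup\{1\}]$ | EXT | CRED | SKEP |
|---|---|---|---|
| $\mathsf{BF}$ | $\Sigma_2^p$ | $\Sigma_2^p$ | $\Pi_2^p$ |
| $\mathsf L,\ \mathsf N$ | NP | NP | coNP |
| $\mathsf M$ | **NP** | **DP** | **coNP** |
| between $\mathsf S_{01}$ and $\mathsf R_1$ | trivial | coNP | coNP |
| $\mathsf E$ | P | P | P |
| $\mathsf E_1,\ \mathsf L_1$ | trivial | P | P |
| $\mathsf V$ | **NL** | **NL** | **NL** |
| $\mathsf V_1$ | trivial | **NL** | **NL** |
| $\mathsf I$ | NL | NL | NL |
| $\mathsf I_1$ | trivial | NL | NL |

*Proof.* The profile is branching for $\mathsf{BF},\mathsf L,\mathsf N$, fragile for $\mathsf M,\mathsf E,\mathsf V,\mathsf I$, and safe otherwise. The roles $p$ and $q$ are hard exactly for the types $\mathsf M$ and $\mathsf{BF}$, and $j$ is hard exactly for $\mathsf{BF}$. Apply Theorems 5.7, 5.12, and 5.15. ∎

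The row $\mathsf M$ covers the sets with $\mathsf S_{11}\subseteq[B]\subseteq\mathsf M$. For these, $\Delta_2^p$-hardness of extension existence under many-one reductions, as stated in [TV10], would imply $\mathrm{NP}=\mathrm{coNP}$. The same applies to the $\Delta_2^p$ entry of the counting classification reported there, which Corollary 5.11 replaces.

The reductions in [BMTV12] are constant-depth circuits with oracle gates. Hardness in that sense would imply $\Delta_2^p=\Theta_2^p$, because constantly many rounds of parallel NP queries can be merged into one [BH91]. Under either notion, P-hardness for disjunctions would imply $\mathrm{NL}=\mathrm P$.

**Remark 5.17.** The two earlier reductions fail on small inputs. We use the notation and numbering of the arXiv version of [BMTV12].

(a) Its Lemma 5.5 reduces from sequentially nested satisfiability. The instance $\varphi^1=z_{11}$, $\varphi^2=\neg x_1\land z_{21}$ is negative, since $c_1=1$ and hence $c_2=0$. The constructed facts are equivalent to $z_{11}\land z_{21}\land x'_1$. The two prerequisites are $z_{11}\land z'_{11}$ and $(z_{21}\land z'_{21})\lor(x_1\land x'_1)$. Neither follows from the facts, so an extension exists. The construction does not force $x_1$ to be true when $\varphi^1$ is satisfiable.

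(b) Its Lemma 5.7 reduces from the complement of hypergraph accessibility. Take the source $s$ and the hyperedges $\{s\}\to a$, $\{s\}\to b$, and $\{a,b\}\to t$, so that $t$ is accessible. In the disjunctive construction, the fact $p_a\lor p_b\lor p_t$ yields $p_b\lor p_t$ and $p_a\lor p_t$. These imply neither of the remaining prerequisites $p_s\lor p_t$ and $p_s\lor p_a\lor p_b$, so an extension exists. The two derived clauses cannot be combined.

## 6 Conclusion

We have classified the three decision problems of propositional default logic, and the problem of counting extensions, for all choices of connectives in the five roles. Two questions govern the complexity. The first is whether a consistent set of derived formulae can block a satisfiable justification in a way that creates a choice. The second is which roles make implication hard.

Once a choice is possible, any hard role restores the full complexity of credulous reasoning. Without a choice, all three problems lie in DP, however long the chains of implication tests become. In particular, the class $\Delta_2^p$ appears nowhere in the classification.

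Our results concern connectives. They do not cover restrictions on the shape of clauses, such as the Horn and bijunctive fragments in [CHS07], and a version of that classification with separate roles would be a natural next step. Normal defaults are another. They tie the justification to the consequent and always have an extension, so the reductions built on $d_\times$ do not apply to them.
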